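\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\rr}{\mathbf r}
\newcommand{\bb}{\mathbf b}
\newcommand{\qq}{\mathfrak q}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Isog}{Isog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
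\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Flatness of the moduli space of $p$-isogenies
in signature $(1,m-1)$ at a split prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the scheme of subgroups of order $p^d$ of a one-dimensional
truncated Barsotti--Tate group is finite and flat, for every height, level and
order. It follows that the moduli space of $p$-isogenies over a unitary Shimura
variety of signature $(1,m-1)$ is flat and Cohen--Macaulay at a split prime,
whatever the multiplier. This extends theorems of Katz--Mazur and Strickland.
The proof filters the scheme of tuples of torsion points by the isomorphism type
of the group they generate, and recovers the scheme of subgroups as a direct
summand.
\end{abstract}

\section{Introduction}\label{Intro}

The Hecke correspondences at a prime $p$ live on the generic fiber of a Shimura
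variety. To reduce them modulo $p$ one uses the moduli space of
\emph{$p$-isogenies}, that is, of isogenies which multiply the polarization by a
power $p^k$. This space was studied by Faltings and Chai for Siegel varieties
(\cite{FC}, Chapter VII) and by Wedhorn \cite{Wed} for other varieties of PEL
type. A basic question is whether it is flat over $\Z_p$, so that it agrees with
the closure of the correspondences it is meant to extend. Faltings and Chai show
that it is well behaved over the ordinary locus. When $k=1$ it is a moduli space
with parahoric level structure, and the theory of local models applies
(\cite{RZ}, \cite{Goertz}). That theory does not cover $k\geq2$. Moreover,
natural moduli problems for finite group schemes can fail to be flat, as Chai
and Norman found for full level structures (\cite{CN}; see also \cite{Wake}).

We consider unitary groups of signature $(1,m-1)$ over an imaginary quadratic
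field in which $p$ splits. Here the question concerns a $p$-divisible group of
dimension $1$ and height $m$. For a finite locally free commutative group scheme
$G$ over a scheme $S$, let $\Sub_d(G)$ be the projective $S$-scheme which
classifies finite locally free closed subgroups of $G$ of order $p^d$. The space
of $p$-isogenies with multiplier $p^k$ is the disjoint union of the schemes
$\Sub_d(G)$, where $G$ is the $p^k$-torsion of this $p$-divisible group (see
Section \ref{isog}).

Flatness for $m=2$ follows from the work of Katz and Mazur (\cite{KM}, Section
6.8). At an arbitrary height, Strickland (\cite{Str}, Section 10) proves that
the scheme of \emph{all} subgroups of order $p^d$ of a one-dimensional formal
group is finite and flat. His theorem treats the range $d\leq k$, where it is no
restriction to be killed by $p^k$. Passing to the complementary isogeny gives
the range $d\geq(m-1)k$ as well. For $k\geq2$ and $k<d<(m-1)k$ one has to cut
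Strickland's scheme by further equations, and to our knowledge it was not known
whether the result is flat.

In this paper we show that it always is.

\begin{thm}\label{main}
Let $G$ be a truncated Barsotti--Tate group of level $k\geq1$ and height $m$
over a scheme $S$, and suppose that its fibers in characteristic $p$ have
dimension $1$. Then for every $d\geq0$ the morphism
\[
\Sub_d(G)\to S
\]
is finite locally free. Its degree is the number of subgroups of order $p^d$ in
$(\Z/p^k)^m$.
\end{thm}

\begin{cor}\label{shimura}
Let $\mathcal M$ be the smooth model over $\Z_p$ of a unitary Shimura variety of
signature $(1,m-1)$ for an imaginary quadratic field in which $p$ splits. Let
$\Isog_k$ be the moduli space of $p$-isogenies with multiplier $p^k$. Then both
projections $\Isog_k\to\mathcal M$ are finite and flat. In particular $\Isog_k$
is Cohen--Macaulay and flat over $\Z_p$.
\end{cor}

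Over Lubin--Tate space we prove more. Any union of Hecke correspondences which
is closed under the dominance order has flat closure, and two such closures have
reduced intersection (Theorem \ref{local}).

\begin{rmk}
Theorem \ref{main} fails for general finite flat subgroups of a formal group. In
height $2$, a subgroup with cyclic generic fiber of order $p^2$ has a single
subgroup of order $p$ generically. Its supersingular fiber is the full
$p$-torsion, for which $\Sub_1$ has length $p+1$. In dimension $2$ even
finiteness fails, since a superspecial abelian surface contains a projective
line of copies of $\alpha_p$. We make no claim about other signatures or about
primes which do not split.
\end{rmk}

Several of our tools have familiar antecedents. The towers in Definition
\ref{towers} imitate the Demazure resolutions of affine Schubert varieties.
Filtering a module by supports and testing in codimension one is standard for
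Soergel bimodules \cite{Soergel}. Lemma \ref{linkage} is an instance of linkage
\cite{PS}. Formal group versions of the Moore determinant, which we use in
Subsection \ref{gensub}, appear in Strickland's work on elementary abelian
groups \cite{Str2}.

Section \ref{outline} lists the steps of the proof. Section \ref{families} sets
up the rings with which we work. The main arguments occupy Sections \ref{open},
\ref{dualizing} and \ref{vandermonde}, all of which take place over the
Lubin--Tate ring. In Section \ref{isog} we pass to a general base and deduce
Theorem \ref{main} and Corollary \ref{shimura}.

\section{Statement of main results}\label{outline}

Let $\kappa=\overline\F_p$, and let $\G$ be the universal deformation of a
one-dimensional formal group of height $m$ over $\kappa$. It is defined over
\[
O=W(\kappa)[[u_1,\ldots,u_{m-1}]]
\]
by \cite{LT}, and we also regard it as a $p$-divisible group over $\Spec O$. Fix
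a coordinate $t$ on $\G$ and an algebraic closure $\Omega$ of the fraction field
of $O$, and put
\[
T:=\G[p^\infty](\Omega)\cong(\Q_p/\Z_p)^m .
\]

\begin{defn}\label{family}
A \emph{configuration} is a finite list of finite subgroups and elements of $T$.
A \emph{family} is a finite $\Aut(T)$-stable set $\Sigma$ of configurations of
the same shape, in which corresponding subgroups have the same order. We write
$\OO(\Sigma)$ for the $O$-algebra of functions $\Sigma\to\Omega$ generated by
the coordinates of the listed elements and the coefficients of the polynomials
\[
f_H(t):=\prod_{h\in H}\bigl(t-t(h)\bigr)
\]
of the listed subgroups $H$.
\end{defn}

Our first result concerns subgroups killed by $p$. Fix an integer $n\geq1$. For
$0\leq e,r\leq m$, let $\Gr_r$ be the family of subgroups of $T[p]$ of order
$p^r$, and let
\begin{align*}
\Gen_r&:=\{(K,x):K\in\Gr_r,\ x\in K^n\text{ generates }K\},\\
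\Tr_{e,r}&:=\{(U,K)\in\Gr_e\times\Gr_r:U+K=T[p]\}.
\end{align*}

\begin{prop}\label{elementary}
\begin{enumerate}[(a)]
\item $\OO(\Gr_r)$ is Gorenstein and free over $O$.
\item $\OO(\Gen_r)$ is free over $\OO(\Gr_r)$.
\item $\OO(\Tr_{e,r})$ is free over $\OO(\Gr_e)$.
\end{enumerate}
\end{prop}

The \emph{type} of a finite abelian $p$-group $H$ is the sequence
$\rr=(r_1,r_2,\ldots)$ given by $r_i=\dim_{\F_p}p^{i-1}H/p^iH$. If $H'$ has type
$\rr'$, we write $\rr'\preceq\rr$ when
\[
|p^iH'|\leq|p^iH|\quad\text{for all }i\geq0 .
\]
This holds when $H'\subset H$, and for groups of equal order it is the usual
dominance order. A \emph{lower set} is a set of types closed under passing to
smaller ones.

Fix $N\geq1$ and let $X:=T[p^N]^n$, so that $\Spec\OO(X)=\G[p^N]^n$. The type of
a tuple $x\in X$ is the type of the group $H_x$ which it generates. Let $\PP$ be
the set of types which occur, and let $X_\rr$ be the set of tuples of type
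$\rr$.

\begin{defn}\label{towers}
For $\rr\in\PP$, let $Y_\rr$ be the family of configurations
\[
(H_0\supset H_1\supset\cdots\supset H_N=0,\ \ x\in H_0^{\,n})
\]
with $pH_{i-1}\subset H_i$ and $[H_{i-1}:H_i]=p^{r_i}$ for $1\leq i\leq N$. Let
$Y^\circ_\rr\subset Y_\rr$ be the subfamily on which $H_i=p^iH_x$ for all $i$.
\end{defn}

We always have $p^iH_x\subset H_i$. Hence the projection $\pi:Y_\rr\to X$ maps
$Y_\rr^\circ$ bijectively onto $X_\rr$, and it maps the complement of
$Y_\rr^\circ$ to tuples of type strictly smaller than $\rr$.

\begin{prop}\label{towerflat}
The rings $\OO(Y_\rr)$ and $\OO(Y^\circ_\rr)$ are free over $O$, and the first
is Gorenstein.
\end{prop}

We use these towers to split the filtration of $\OO(X)$ by types. For a lower
set $\DD\subset\PP$, let $I_\DD\subset\OO(X)$ be the ideal of functions which
vanish on all tuples whose type lies in $\DD$.

\begin{thm}\label{decomposition}
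There is a decomposition of $O$-modules $\OO(X)=\bigoplus_{\rr\in\PP}E_\rr$ such
that
\[
I_\DD=\bigoplus_{\rr\notin\DD}E_\rr
\]
for every lower set $\DD$. In particular $\OO(X)/I_\DD$ is free over $O$, and
$I_\DD+I_{\DD'}=I_{\DD\cap\DD'}$.
\end{thm}

The last step goes from tuples to subgroups. Write $\Sub_d(\G)$ for
$\Sub_d(\G[p^d])$. It classifies all subgroups of $\G$ of order $p^d$, because a
commutative finite flat group scheme is killed by its order \cite{TO}.

\begin{thm}\label{local}
\begin{enumerate}[(a)]
\item $\Sub_d(\G[p^k])$ is finite and flat over $O$ for all $d$ and $k$.
\item Let $\EE$ be a lower set among the types of order $p^d$. Then the
schematic closure $\Sub_\EE\subset\Sub_d(\G)$ of the subgroups of $T$ with type
in $\EE$ is finite and flat over $O$. For two such sets we have
$\Sub_\EE\cap\Sub_{\EE'}=\Sub_{\EE\cap\EE'}$ as schemes.
\end{enumerate}
\end{thm}

\begin{rmk}
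The first case outside the ranges recalled in Section \ref{Intro} is $m=d=3$,
$k=2$. The subgroups in question are $T[p]$ and the $p(p+1)(p^2+p+1)$ subgroups
isomorphic to $\Z/p^2\oplus\Z/p$. The special fiber of $\Sub_3(\G[p^2])$ has one
point, and Theorem \ref{local}(a) says that its local ring has length exactly
\[
1+p(p+1)(p^2+p+1).
\]
\end{rmk}

\section{Families of configurations}\label{families}

In this section we record the basic properties of the rings $\OO(\Sigma)$ and
prove Proposition \ref{elementary}(a).

\subsection{The mapping property}\label{mapping}

By Weierstrass preparation, $\G[p^N]$ is cut out of the affine $t$-line over $O$
by a monic polynomial which reduces to a power of $t$ over $\kappa$. After any
base change, a finite locally free closed subscheme $H$ of $\G[p^N]$ is cut out
by a monic factor $f_H$ of this polynomial. Thus $\Sub_d(\G)$ is the spectrum of
a finite local $O$-algebra generated by the coefficients of $f_H$. It is \'etale
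over $O[1/p]$.

A family $\Sigma$ is a set of $\Omega$-points of a product of schemes
$\Sub_d(\G)$ and $\G[p^N]$. It determines an open and closed subscheme of this
product over $O[1/p]$, and $\Spec\OO(\Sigma)$ is the schematic closure of that
subscheme. So $\OO(\Sigma)$ is finite over $O$, torsion free, \'etale over
$O[1/p]$, and local if $\Sigma\neq\emptyset$. It is characterized among
$p$-torsion free $O$-algebras by the following property.
\begin{quote}
$(\ast)$ If $B$ is a $p$-torsion free $O$-algebra, then homomorphisms
$\OO(\Sigma)\to B$ correspond to lists of finite locally free subgroups and
torsion points of $\G_B$ whose geometric fibers of characteristic $0$ are
isomorphic to members of $\Sigma$.
\end{quote}

We shall build families in stages, as follows. Let $B=\OO(\Sigma)$ and let $H$ be
one of the listed subgroups. Then $\G_B/H$ is a formal group of height $m$ over a
complete local ring with residue field $\kappa$, so it is a pullback of $\G$.
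Suppose that $\OO(\Sigma_2)$ is free over $\OO(\Sigma_1)$, and that $\G_B/H$
carries a configuration of the kind $\Sigma_1$. Then
$B\otimes_{\OO(\Sigma_1)}\OO(\Sigma_2)$ is free over $B$, hence $p$-torsion
free. By $(\ast)$, it classifies the extensions of this configuration to one of
the kind $\Sigma_2$.

\subsection{Duality}

For a finite free algebra $R$ over a ring $B$, write $\omega_R=\Hom_B(R,B)$. If
$R$ is a Gorenstein local ring, or is obtained from a local ring $B$ by
successively adjoining roots of monic polynomials, then $\omega_R\cong R$ as an
$R$-module.

\begin{lem}\label{linkage}
Let $B$ be a $p$-torsion free local ring and let $R$ be a finite free
$B$-algebra with $\omega_R\cong R$. Suppose that $R[1/p]$ is a product of two
rings, and let $R_1$ and $R_2$ be the images of $R$ in the factors. If $R_1$ is
free over $B$, then so is $R_2$.
\end{lem}
\begin{proof}
Let $J_i$ be the kernel of $R\to R_i$. Then $J_2$ is the annihilator of $J_1$.
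Under $R\cong\omega_R$ it therefore corresponds to the functionals which vanish
on $J_1$. Since $J_1$ is a direct summand of $R$, we get
$R_2\cong\Hom_B(J_1,B)$, which is free.
\end{proof}

\subsection{Proof of Proposition \ref{elementary}(a)}\label{flagsub}

Let $B=\OO(\Sigma)$, and let $V$ be a subgroup of order $p^r>1$, killed by $p$,
of a quotient $\G_B/H$. Choose a coordinate $t$ on this quotient such that
$[c](t)=ct$ for all $c\in\Z_p$ with $c^{p-1}=1$. One is obtained by averaging
$c^{-1}[c](t)$ over these $c$. Then
\[
f_V(t)=t\,P(t^{p-1})
\]
with $P$ monic. After inverting $p$, the subgroups of $V$ of order $p$ are the
divisors $t^p-at$ with $P(a)=0$. Hence $B[a]/(P(a))$ classifies the lines in
$V$ in the sense of $(\ast)$.

Let $\Fl$ be the family of complete flags $0=V_0\subset\cdots\subset V_m=T[p]$.
Apply the above to $\G[p]/V_{l-1}$ for $l=1,\ldots,m$. We find that $\OO(\Fl)$
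is obtained from $O$ by successively adjoining a root $a_l$ of a monic
polynomial $P_l$, where $a_l$ is the parameter of the line $V_l/V_{l-1}$. In
particular $\OO(\Fl)$ is Gorenstein and free over $O$.

We may instead start from $K\in\Gr_r$ and choose complete flags in $K$ and in
$\G[p]/K$. This shows that $\OO(\Fl)$ is free of positive rank over
$\OO(\Gr_r)$. So $\OO(\Gr_r)$ is a direct summand of a free $O$-module and is
free. It is Gorenstein because that property descends along flat local
homomorphisms. \qed

\section{Flatness of the open strata}\label{open}

In this section we prove the rest of Proposition \ref{elementary}, and then
Proposition \ref{towerflat}.

\subsection{Proof of Proposition \ref{elementary}(b)}\label{gensub}

We may assume $r\geq1$. Let $B=\OO(\Gr_r)$ and let $K$ be the universal
subgroup. The coordinate ring of $K^n$ is $B[x_1,\ldots,x_n]/(f_K(x_i))$. Let
$R_1$ be its restriction to the tuples which do \emph{not} generate $K$. By
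Lemma \ref{linkage} it suffices to show that $R_1$ is free over $B$.

The module $R_1[1/p]$ is locally free of rank $\nu$, where $\nu$ is the number
of $n$-tuples which fail to span $\F_p^r$. As $B$ is $p$-torsion free, it is
enough to generate $R_1$ by $\nu$ elements.

For $i_1<\cdots<i_r$ consider
\[
\prod_{s=1}^r\ \prod_{\lambda\in\F_p^{s-1}}
t\bigl(x_{i_s}-\lambda_1x_{i_1}-\cdots-\lambda_{s-1}x_{i_{s-1}}\bigr),
\]
where the linear combination is formed in the group $K$. This function vanishes
in $R_1$. Modulo the maximal ideal of $B$, its homogeneous part of lowest degree
is the corresponding product of linear forms. In the lexicographic order with
$x_n>\cdots>x_1$, the largest monomial of that product is
\begin{equation}\label{moore}
x_{i_1}x_{i_2}^p\cdots x_{i_r}^{p^{r-1}} .
\end{equation}
Also $f_K(x_i)$ reduces to $x_i^{p^r}$. Therefore $R_1\otimes_B\kappa$ is
spanned by the monomials $x_1^{b_1}\cdots x_n^{b_n}$ with all $b_i<p^r$ which
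are not divisible by any monomial (\ref{moore}).

To count them, read $b_1,\ldots,b_n$ in order with a counter $s$ which starts at
$0$. While $s<r$, raise it by one whenever $b_i\geq p^s$. The monomial is
divisible by some (\ref{moore}) if and only if the counter reaches $r$. At each
step $p^s$ exponents keep the counter fixed and $p^r-p^s$ raise it. The same
numbers govern the dimension of the span of a sequence of vectors in $\F_p^r$.
So there are exactly $\nu$ such monomials, and Nakayama's lemma completes the
proof. \qed

\subsection{Proof of Proposition \ref{elementary}(c)}

Let $D$ be the ring of the family of bases $(v_1,\ldots,v_m)$ of $T[p]$. This is
Drinfeld's ring of level $p$ structures, and it is a regular local ring
(\cite{Dr}, Proposition 4.3). The universal basis spans a vector space
$V\cong\F_p^m$ of $D$-points of $\G$. Let $U$ be the span of $v_1,\ldots,v_e$.

The resulting map $\OO(\Gr_e)\to D$ is finite free. Indeed, given $U$, we may
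choose the $v_i$ one at a time in the divisors
$U-\langle v_1,\ldots,v_{i-1}\rangle$ for $i\leq e$, and
$\G[p]-\langle v_1,\ldots,v_{i-1}\rangle$ for $i>e$.

Let $\Phi$ be the set of complete flags in $V$. Then $D\otimes_O\OO(\Fl)$ is the
ring of $D$-valued functions on $\Phi$ generated by $a_1,\ldots,a_m$. For
$\Psi\subset\Phi$ write $D[\Psi]$ for its restriction to $\Psi$. From now on
\[
\Psi:=\{V_\bullet\in\Phi:V_r+U\neq V\}.
\]
The ring $D[\Phi\setminus\Psi]$ is the base change of $\OO(\Tr_{e,r})$ along the
finite free extension
$\OO(\Gr_e)\otimes_O\OO(\Gr_r)\to D\otimes_O\OO(\Fl)$. It therefore suffices to
prove that $D[\Phi\setminus\Psi]$ is free over $D$. By Lemma \ref{linkage}, we
may prove this for $D[\Psi]$ instead.

For every partial flag $V_{<l}=(V_1,\ldots,V_{l-1})$, choose a total order on
the lines of $V/V_{l-1}$ in which the lines contained in the image of $U$ come
first. Order $\Phi$ lexicographically. For $V_\bullet\in\Phi$ set
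\[
g_{V_\bullet}:=\prod_{l=1}^m\ \prod_{\ell<V_l/V_{l-1}}
\bigl(a_l-a_l(V_{<l},\ell)\bigr),
\]
where $a_l(V_{<l},\ell)\in D$ is the parameter of the line $\ell$. This function
vanishes at all flags before $V_\bullet$ and does not vanish at $V_\bullet$.
Hence the $g_{V_\bullet}$ with $V_\bullet\in\Psi$ span a free submodule of
$D[\Psi]$ of full rank. Since $D$ is normal, they form a basis as soon as they
do so after localizing at each prime $\qq$ of height one.

Fix such a prime. Call two flags, or two partial flags, \emph{congruent} if the
corresponding $D$-points agree modulo $\qq$. The ring $D_\qq[\Psi]$ is the
product of its restrictions to the congruence classes. Let $C\subset\Phi$ be a
class which meets $\Psi$, and let $C_l$ be the set of truncations
$(V_1,\ldots,V_l)$ of flags in $C\cap\Psi$.

\begin{lem}\label{dichotomy}
For each $l$, one of the following holds.
\begin{enumerate}[(a)]
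\item $C_l$ contains every extension of a member of $C_{l-1}$ which is congruent
to the members of $C_l$.
\item There is a vector $v\in U$ such that each member of $C_{l-1}$ has exactly
one extension in $C_l$, namely $V_l=V_{l-1}+\langle v\rangle$. It precedes all
other extensions of that member which are congruent to it.
\end{enumerate}
\end{lem}
\begin{proof}
If $p\notin\qq$, distinct partial flags are not congruent and (a) holds. Suppose
$p\in\qq$. Then $\qq$ lies over $(p)\subset O$, where the connected part of $\G$
has height one. So the kernel of reduction on $V$ is a line $\mu$. Use a bar for
images in $V/\mu$. The polynomial $f_{V_l}$ modulo $\qq$ records the set
$\overline V_l$, so two flags are congruent exactly when they have the same
images.

Let $i$ be the largest index with $\mu\not\subset V_i$. It is constant on $C$.
The members of $C$ correspond to the linear sections
$\sigma:\overline V_i\to V$, with $V_l=\sigma(\overline V_l)$ for $l\leq i$ and
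$V_l\supset\mu$ for $l>i$. If $C\subset\Psi$, then (a) holds for all $l$,
because a section over a subspace can be extended.

The condition $V_r+U\neq V$ is constant on $C$ unless
\[
r\leq i,\qquad\mu\not\subset U,\qquad
\overline V_r+\overline U=\overline V .
\]
In this remaining case it is equivalent to $\mu\not\subset V_r+U$, and hence to
$\sigma(\overline V_r\cap\overline U)\subset U$. Suppose that $l\leq r$ and
$\overline V_l\cap\overline U\neq\overline V_{l-1}\cap\overline U$. Choose
$v\in U$ with $\bar v\in\overline V_l\setminus\overline V_{l-1}$. Our condition
forces $\sigma(\bar v)=v$. The other congruent extensions are spanned by
$v+\epsilon$ with $0\neq\epsilon\in\mu$. These vectors do not lie in
$V_{l-1}+U$, since $\mu$ does not. Thus (b) holds. At any other index the
condition puts no restriction on the extension of $\sigma$, and (a) holds.
\end{proof}

Let $R_l$ be the ring of $D_\qq$-valued functions on $C_l$ generated by
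$a_1,\ldots,a_l$. Define the \emph{conductor} of a member of $C_l$ to be the
ideal of values taken there by those functions in $R_l$ which vanish at all
earlier members. We show by induction that it is generated by the value there of
the first $l$ factors of $g_{V_\bullet}$.

In case (b) of Lemma \ref{dichotomy}, the divisor $V_l$ is the sum of the
translates of $V_{l-1}$ by the multiples of $v$. It is thus defined over
$R_{l-1}$, and $R_l=R_{l-1}$. The conductor is unchanged. The $l$th factor of
$g_{V_\bullet}(V_\bullet)$ is a unit, since no earlier line is congruent to
$V_l/V_{l-1}$.

In case (a), $R_l$ is a direct factor of $R_{l-1}[a_l]/(P_l)$, so it is flat
over $R_{l-1}$. Hence the ideal of functions which vanish above all members of
$C_{l-1}$ before $V_{<l}$ is extended from $R_{l-1}$. Its restriction to the
fiber above $V_{<l}$ is the conductor of $V_{<l}$ times the ring
\[
D_\qq[a_l]\Big/\Bigl(\prod_\ell\bigl(a_l-a_l(V_{<l},\ell)\bigr)\Bigr),
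\]
where $\ell$ runs over the lines congruent to $V_l/V_{l-1}$. By Newton
interpolation, the conductor is multiplied by the value of the product of those
factors for which $\ell$ is earlier. Up to a unit, this is the $l$th factor of
$g_{V_\bullet}(V_\bullet)$.

Taking $l=m$, we see that $g_{V_\bullet}(V_\bullet)$ divides the value at
$V_\bullet$ of every element of $D_\qq[\Psi]$ which vanishes at the earlier
flags of $\Psi$. Subtracting multiples of the $g_{V_\bullet}$ in order, we
conclude that they span $D_\qq[\Psi]$. \qed

\subsection{Proof of Proposition \ref{towerflat}}

We choose $H_{N-1},\ldots,H_0$ in this order, using Subsection \ref{mapping}.
Given $H_i$, the group $H_{i-1}$ is determined by a subgroup $K=H_{i-1}/H_i$ of
order $p^{r_i}$ in $(\G/H_i)[p]$. This step is a base change of
$O\to\OO(\Gr_{r_i})$. The choice of $x\in H_0^{\,n}$ adjoins $n$ roots of
$f_{H_0}$. By Proposition \ref{elementary}(a), all these extensions are finite
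free with Gorenstein fibers. This proves the assertions about $Y_\rr$.

A configuration in $Y_\rr$ lies in $Y_\rr^\circ$ if and only if
\[
H_i=pH_{i-1}+H_{i+1}\quad(1\leq i<N)\qquad\text{and}\qquad H_0=H_x+H_1 .
\]
Indeed, the first conditions give $H_i=pH_{i-1}$ by descending induction, and
the last then gives $H_0=H_x$. Put
$U=p^{-1}H_{i+1}/H_i\subset(\G/H_i)[p]$. This is a finite flat subgroup which is
available before $H_{i-1}$ is chosen, and the $i$th condition says
$K+U=(\G/H_i)[p]$. So $\OO(Y^\circ_\rr)$ is built from $\OO(\Gr_{r_N})$ by base
changes of the extensions in Proposition \ref{elementary}(c), followed by the
choice of a generating tuple of $H_0/H_1$ and of a lift along the finite flat
map $H_0^{\,n}\to(H_0/H_1)^n$. By Proposition \ref{elementary}, every step is
finite free. \qed

\section{Decomposition of the dualizing module}\label{dualizing}

In this section we prove Theorem \ref{decomposition} in its dual form. Write
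$\omega_X$ and $\omega_{Y_\rr}$ for the $O$-duals of $\OO(X)$ and $\OO(Y_\rr)$.
An element of either module is uniquely an $\Omega$-linear combination of
evaluations at points. We call the set of points which occur its \emph{support}.

Identify $\omega_{Y_\rr}$ with $\OO(Y_\rr)$. By Proposition \ref{towerflat}, the
surjection onto $\OO(Y^\circ_\rr)$ has an $O$-linear section. Thus
\begin{equation}\label{split}
\omega_{Y_\rr}=N_\rr\oplus N'_\rr,
\end{equation}
where $N_\rr$ is free of rank $|X_\rr|$ and $N'_\rr$ consists of the elements
supported on $Y_\rr\setminus Y^\circ_\rr$. Pushing forward along the maps $\pi$
gives a homomorphism
\[
\Theta:\bigoplus_{\rr\in\PP}N_\rr\to\omega_X
\]
between free $O$-modules of the same rank.

\subsection{The map $\Theta$ at the ordinary point}

Let $A$ be a valuation ring of $\Omega$ dominating the discrete valuation ring
$O_{(p)}$.

\begin{prop}\label{ordinary}
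The map $\Theta\otimes_OA$ is surjective.
\end{prop}
\begin{proof}
The ring $A$ is strictly henselian, and the connected part of $\G_A$ is
$\mu_{p^\infty}$. Choose a complement $T'$ to $\mu_{p^\infty}(\Omega)$ in $T$.
All torsion points are defined over $A$, so
\[
\G_A\cong\mu_{p^\infty}\times T'
\]
as $p$-divisible groups. Hence $\G_A[p^N]^n$ is a disjoint union of copies of
$\mu_{p^N}^{\,n}$, indexed by $T'[p^N]^n$.

Consider one component. Replacing the tuple $x$ by its image under a matrix in
$\operatorname{GL}_n(\Z/p^N)$ does not change $H_x$. By the Smith normal form we
may therefore use coordinates in which $x_i=(\zeta_i,e_i)$, where
$\zeta_i\in\mu_{p^N}$ varies and the fixed elements $e_i\in T'$ generate the
direct sum
\[
\overline H=\langle e_1\rangle\oplus\cdots\oplus\langle e_n\rangle .
\]
Let $p^{\alpha_i}\geq1$ be the order of $e_i$. The group
$p^lH_x\cap\mu_{p^\infty}$ is generated by the elements
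$\zeta_i^{\,p^{\max(\alpha_i,l)}}$. So if $\zeta_i$ has exact order $p^{b_i}$,
then
\begin{equation}\label{beta}
|p^lH_x|=p^{\beta_l}\,|p^l\overline H|,\qquad
\beta_l:=\max\Bigl(0,\ \max_i\bigl(b_i-\max(\alpha_i,l)\bigr)\Bigr).
\end{equation}
In particular the type of $x$ depends only on $\bb=(b_1,\ldots,b_n)$, and it is
a monotone function of $\bb$. Call it the type of $\bb$.

The duals of the coordinate rings of
$\mu_1\subset\mu_p\subset\cdots\subset\mu_{p^N}$ form a chain of direct
summands. Choose successive complements $M_0,\ldots,M_N$ and put
$M_\bb=M_{b_1}\otimes\cdots\otimes M_{b_n}$. Then $M_\bb$ consists of
functionals on
\[
Z_\bb:=\mu_{p^{b_1}}\times\cdots\times\mu_{p^{b_n}},
\]
and its rank is the number of points whose coordinates have exact orders
$p^{b_i}$. The module $\omega_X\otimes A$ is the direct sum of the $M_\bb$ over
all $\bb$ and all components.

Let $\DD$ be a lower set. The $M_\bb$ with type in $\DD$ add up to a direct
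summand which is supported on the tuples with type in $\DD$, and its rank is the
number of such tuples. It follows that
\begin{equation}\label{supports}
\{\xi\in\omega_X\otimes A:\xi\text{ is supported on types in }\DD\}
=\bigoplus_{\operatorname{type}(\bb)\in\DD}M_\bb .
\end{equation}

Next let $\bb$ have type $\rr$. We construct a lift of the inclusion of $Z_\bb$
to $\Spec(\OO(Y_\rr)\otimes A)$. With $\beta_l$ as in (\ref{beta}), let
$H_l\subset\G_{Z_\bb}$ be the union of the cosets
\[
\mu_{p^{\beta_l}}+\sum_in_ip^lx_i,\qquad 0\leq n_i<p^{\max(\alpha_i-l,\,0)} .
\]
These cosets have distinct images in $T'$, so they are disjoint. Hence $H_l$ is
finite locally free of order $p^{\beta_l}|p^l\overline H|$. At every
$\Omega$-point $x$ of $Z_\bb$ we have
$p^lH_x\cap\mu_{p^\infty}\subset\mu_{p^{\beta_l}}$, so the fiber of $H_l$ is the
subgroup $\mu_{p^{\beta_l}}+p^lH_x$. By flatness $H_l$ is a subgroup scheme.

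Formula (\ref{beta}) gives $\beta_l-1\leq\beta_{l+1}\leq\beta_l$ and
$\beta_N=0$. Therefore $pH_l\subset H_{l+1}\subset H_l$ and $H_N=0$. The orders
are those prescribed by $\rr$, and $x\in H_0^{\,n}$. Property $(\ast)$ now gives
the lift.

We finish by induction on the type $\rr$ of $\bb$. The lift shows that each
$\xi\in M_\bb$ is the pushforward of an element of $\omega_{Y_\rr}\otimes A$. By
(\ref{split}), $\xi$ differs from an element of the image of $N_\rr\otimes A$ by
a functional supported on types strictly smaller than $\rr$. That functional
lies in the image of $\Theta\otimes A$, by (\ref{supports}) and the inductive
hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{decomposition}}

Over $O[1/p]$ all our schemes are finite \'etale, and $Y^\circ_\rr\to X_\rr$ is
an isomorphism. So $\Theta[1/p]$ is block triangular with respect to $\preceq$,
with invertible diagonal blocks. Since $p$ is a prime element of $O$, the
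determinant of $\Theta$ is a unit times a power of $p$. By Proposition
\ref{ordinary} it is a unit. Hence
\[
\omega_X=\bigoplus_{\rr\in\PP}\pi_*N_\rr .
\]

Let $\OO(X)=\bigoplus E_\rr$ be the dual decomposition, and let $\DD$ be a lower
set. The summand $\bigoplus_{\rr\in\DD}\pi_*N_\rr$ is supported on the tuples
with type in $\DD$, and its rank is the number of these tuples. Over $\Omega$ it
therefore spans all evaluations at them. Its annihilator in $\OO(X)$ is thus
$I_\DD$, and by construction this annihilator is
$\bigoplus_{\rr\notin\DD}E_\rr$. \qed

\section{From tuples to subgroups}\label{vandermonde}

In this section we prove Theorem \ref{local}. Take $n=p^d$ and
$N\geq\max(d,k)$. Let $S_0$ be the coordinate ring of $\Sub_d(\G)$, and let $H$
be the universal subgroup. For a quotient ring $S$ of $S_0$, the scheme $H^n$
over $S$ has coordinate ring
\[
S\langle x\rangle:=S[x_1,\ldots,x_n]/(f_H(x_1),\ldots,f_H(x_n)),
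\]
and there is a natural map $\OO(X)\to S\langle x\rangle$.

\begin{lem}\label{retract}
Let $S$ be a quotient ring of $S_0$, and let $\DD$ be a lower set of types of
order at most $p^d$. Suppose that
\begin{enumerate}[(a)]
\item $I_\DD$ maps to zero in $S\langle x\rangle$, and
\item every subgroup of $T$ of order $p^d$ with type in $\DD$ is an
$\Omega$-point of $\Spec S$.
\end{enumerate}
Then $S$ is free over $O$.
\end{lem}
\begin{proof}
We show that $S$ is a retract of the $O$-module $R=\OO(X)/I_\DD$, which is free
by Theorem \ref{decomposition}. Write $S=O[c_1,\ldots,c_n]/J$, where the $c_i$
are the coefficients of $f_H$. Let $c_i(x)$ be the corresponding coefficients of
$\prod_{j}(t-x_j)$, and let
\[
\Delta:=\prod_{i<j}(x_j-x_i).
\]
Here sums and products are those of the coordinate ring.

Define $\iota:S\to R$ by $\iota(g)=\Delta\cdot g(c_1(x),\ldots,c_n(x))$. To see
that this is well defined, let $g\in J$ and let $x$ be a tuple with type in
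$\DD$. If $\Delta(x)\neq0$, then the $x_j$ are $p^d$ distinct elements of $H_x$,
a group of order at most $p^d$. So they enumerate $H_x$, and $g(c(x))=0$ by (b).
Thus $\Delta\cdot g(c(x))\in I_\DD$.

The ring $S\langle x\rangle$ is free over $S$ on the monomials of degree less
than $n$ in each variable. By (a) we may define $\rho:R\to S$ by mapping to
$S\langle x\rangle$ and taking the coefficient of $x_2x_3^2\cdots x_n^{n-1}$.

Over $S\langle x\rangle$, the polynomial $f_H(t)-\prod_j(t-x_j)$ has degree less
than $n$ and vanishes at every $x_j$. Multiplying by the adjugate of the
Vandermonde matrix shows that $\Delta$ kills its coefficients. Hence $\iota(g)$
maps to $g\Delta$ in $S\langle x\rangle$. Finally, $\Delta$ has degree $n-1$ in
each variable, and its coefficient of $x_2x_3^2\cdots x_n^{n-1}$ is $1$.
Therefore $\rho\iota(g)=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
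(a) Let $S$ be the coordinate ring of the closed subscheme
$\Sub_d(\G[p^k])\subset\Sub_d(\G)$. Let $\DD_1$ consist of the types of order at
most $p^d$, and let $\DD_2$ consist of the types killed by $p^k$. Both are lower
sets, and condition (b) of Lemma \ref{retract} holds for $\DD=\DD_1\cap\DD_2$.

By Strickland's theorem (\cite{Str}, Section 10), $S_0$ is free over $O$. So
$S_0\langle x\rangle$ is free over $O$ and generically \'etale, and its elements
are determined by their values at $\Omega$-points. It follows that $I_{\DD_1}$
maps to zero in $S_0\langle x\rangle$, and hence in $S\langle x\rangle$. The
ideal $I_{\DD_2}$ is the ideal of the flat closed subscheme $\G[p^k]^n$. It maps
to zero in $S\langle x\rangle$ because $H\subset\G[p^k]$ over $S$. Theorem
\ref{decomposition} gives $I_\DD=I_{\DD_1}+I_{\DD_2}$, so condition (a) holds
too.

(b) Let $\DD_\EE\subset\PP$ be the lower set generated by the types in $\EE$
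which occur in $T$. Its members of order $p^d$ lie in $\EE$. Let $S$ be the
coordinate ring of $\Sub_\EE$. Then $S\langle x\rangle$ is torsion free, and at
each of its $\Omega$-points the tuple $x$ has type in $\DD_\EE$. So Lemma
\ref{retract} applies and $S$ is free.

For the intersection $\Sub_\EE\cap\Sub_{\EE'}$, the lemma applies with
$\DD=\DD_\EE\cap\DD_{\EE'}$, again because $I_\DD=I_{\DD_\EE}+I_{\DD_{\EE'}}$.
The intersection is therefore flat, so it is the closure of its generic fiber.
\end{proof}

\section{The moduli space of $p$-isogenies}\label{isog}

We now pass from $O$ to an arbitrary base. We use two facts from the deformation
theory of Grothendieck and Illusie (\cite{Ill}, Th\'eor\`eme 4.4; see also
\cite{Lau}). Truncated Barsotti--Tate groups of level $k$ and height $m$ form a
smooth algebraic stack over $\Z$. Over an algebraically closed field, each of
them is the $p^k$-torsion of a $p$-divisible group.

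\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu$ be the number of subgroups of order $p^d$ in $(\Z/p^k)^m$. Suppose
first that $S$ is the spectrum of an algebraically closed field. If its
characteristic is not $p$, then $G$ is constant and $\Sub_d(G)$ consists of
$\nu$ reduced points. In characteristic $p$, the group $G$ is the $p^k$-torsion
of the product of $(\Q_p/\Z_p)^{m-h}$ with the one-dimensional formal group of
height $h$, for some $1\leq h\leq m$. After a field extension it is isomorphic
to the fiber of $\G[p^k]$ at a point of $\Spec O$ where the connected part has
height $h$. Such a point exists for every $h$ \cite{LT}. By Theorem
\ref{local}(a), $\Sub_d(G)$ is finite of length $\nu$.

The dimension is locally constant in characteristic $p$, so the groups allowed
in the theorem form an open substack of the stack above. The assertion is stable
under base change and local for the smooth topology. We may therefore assume
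that $S$ is smooth over $\Z$, and in particular reduced. The morphism
$\Sub_d(G)\to S$ is projective with finite fibers, hence finite. All its fibers
have length $\nu$ and $S$ is reduced, so it is locally free of degree $\nu$.
\end{proof}

We turn to Corollary \ref{shimura}. Let $F$ be an imaginary quadratic field in
which $p$ splits. The scheme $\mathcal M$ classifies abelian schemes $\mathcal A$
of dimension $m$ with an action of $\OO_F$ of signature $(1,m-1)$, a compatible
polarization $\lambda$ of degree prime to $p$, and a sufficiently fine level
structure away from $p$. It is smooth over $\Z_p$ \cite{Kot}. The scheme
$\Isog_k$ classifies $\OO_F$-linear isogenies $f:\mathcal A\to\mathcal A'$ of
$p$-power degree between such objects which respect the level structures and
satisfy $f^*\lambda'=p^k\lambda$.

\begin{proof}[Proof of Corollary \ref{shimura}]
Since $\OO_F\otimes\Z_p=\Z_p\times\Z_p$, we have
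$\mathcal A[p^k]=G\times G^\vee$. Here $G$ is a truncated Barsotti--Tate group
of height $m$ and dimension $1$, and the Weil pairing puts the two factors in
duality. The kernel of an isogeny $f$ as above is an $\OO_F$-stable subgroup of
$\mathcal A[p^k]$ equal to its own orthogonal complement. Hence it has the form
$H\times H^\perp$ for a finite locally free subgroup $H\subset G$.

Conversely, given $H$, the polarization $p^k\lambda$ descends to a polarization
of degree prime to $p$ on $\mathcal A/(H\times H^\perp)$. This quotient again
has signature $(1,m-1)$, because isogenous $p$-divisible groups have the same
dimension. Thus the first projection identifies $\Isog_k$ with
\[
\coprod_{d=0}^{mk}\Sub_d(G),
\]
and it is finite and flat by Theorem \ref{main}. The map $f\mapsto p^kf^{-1}$
exchanges the two projections, up to the automorphism of $\mathcal M$ which
multiplies the level structure by $p^k$. So the second projection is finite and
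flat as well. As $\mathcal M$ is smooth over $\Z_p$, the scheme $\Isog_k$ is
Cohen--Macaulay and flat over $\Z_p$.
\end{proof}

\end{document}
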